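# A short proof that random arrivals give 2/3 for online vertex-weighted bipartite matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Tang, Wu and Zhang proved that online vertex-weighted bipartite matching with random arrivals has a 0.6534-competitive algorithm. Later improvements rely on computer calculations. We give a short, self-contained proof of the ratio 2/3. It consists of a standard comparison of three runs of the algorithm, one pointwise inequality, and one elementary integral.

## 1. Introduction

Let $(U,V,E)$ be a finite bipartite graph. The offline vertices $v\in V$ and their weights $w_v\ge 0$ are known in advance. The online vertices $u\in U$ arrive in uniformly random order. On arrival, $u$ reveals its edges and is irrevocably matched to a free neighbor or left unmatched. Let ALG be the total weight of the matched offline vertices, and let OPT be the maximum of this weight over all matchings. As in [4, 10], the algorithm uses $n=|U|$ to generate arrival times.

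**Theorem 1.** *There is a randomized online algorithm with $\mathbb E[\mathrm{ALG}]\ge \frac23\,\mathrm{OPT}$ on every instance.*

Since $2/3>0.6534$, this implies the main theorem of Huang, Tang, Wu and Zhang [4].

### Previous results

For adversarial arrivals the optimal ratio is $1-1/e$. This is due to Karp, Vazirani and Vazirani [7] without weights, and to Aggarwal, Goel, Karande and Mehta [1] with vertex weights. For random arrivals without weights, Karande, Mehta and Tripathi [6] obtained 0.653, and Mahdian and Yan [8] obtained 0.696 using computer-solved linear programs. For random arrivals with vertex weights, the results are as follows.

| Source | Ratio | How the constant is established |
|---|---|---|
| Huang, Tang, Wu, Zhang [4] | 0.6534 | Nested minimization by calculus and case analysis |
| Jin, Williamson [5] | 0.6629 | Linear program and a large computer check |
| Peng, Tang [9] | 0.6862 | Computer-solved linear program |
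| Peng, Tang [10] | 0.698 | 240-step function and an exact maximum-flow computation |
| This paper | 2/3 | $1-2\int_0^1x(1-x)\,dx$ |

### What is new

The contribution is the proof, specifically Lemma 3 and its closed-form certificate. The best known ratio remains 0.698. To my knowledge, this is the first proof of a ratio of at least 2/3 for this problem that needs no computer.

The proof in [4] establishes structural properties of two threshold curves and bounds the gain in several regions. It then reduces to a minimization over two parameters, with a further minimization inside an integral, and solves this by cases using numerically located roots. The proof below needs none of these steps. It also uses no discretization and no numerical estimate.

The other ingredients are known, and we prove everything we use.

- Gain sharing is due to Devanur, Jain and Kleinberg [2], and time-dependent shares to [4].
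- The algorithm is Peng and Tang's Harmonic Ranking [10] with the score $h(t)=1-t$, which they use in an example.
- Lemma 2 is standard in substance [2, 4]. Its formulation through two vertex-deleted runs follows Huang, Sun, Wu and Zhao [3].

Our certificate plays the role of the computed flow in [10].

## 2. The algorithm

Give each offline vertex $v$ an independent uniform label $y_v\in(0,1)$. Draw $n$ more independent uniform numbers in $(0,1)$, and give the $i$-th largest to the $i$-th arriving vertex $u$ as its label $x_u$. Since the arrival order is uniformly random, all labels are independent and uniform. Online vertices arrive in **decreasing** order of label. Equal labels have probability zero and are ignored.

> When $u$ arrives, each free neighbor $v$ offers it $\displaystyle w_v\,\frac{y_v}{x_u+y_v}$. If there is an offer, $u$ takes the largest one, breaking ties by a fixed order on $V$.

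When $u$ takes $v$, split $w_v$ into the *gains*
$$
\alpha_u=w_v\,\frac{y_v}{x_u+y_v},\qquad \alpha_v=w_v\,\frac{x_u}{x_u+y_v}.
$$
Unmatched vertices have gain zero. An offline vertex gains more the earlier it is taken.

The gains are nonnegative and sum to ALG. It therefore suffices to prove
$$
\mathbb E[\alpha_u+\alpha_v]\ge \tfrac23\,w_v\qquad\text{for every edge }uv. \tag{1}
$$
Summing (1) over an optimal matching gives Theorem 1.

## 3. The proof

Fix an edge $uv$. We may assume $w_v>0$, and we scale all weights so that $w_v=1$. Fix all labels except $x=x_u$ and $y=y_v$. We compare the real run with two other runs that use the same labels:

- $A(x)$ is the gain of $u$ in the run with $v$ deleted.
- $B(y)$ is the gain of $v$ in the run with $u$ deleted.

Note that $A$ does not depend on $y$, and $B$ does not depend on $x$. Say that
$$
u\text{ blocks if } A(x)\ge\frac{y}{x+y},\qquad\quad v\text{ blocks if } B(y)\ge\frac{x}{x+y}.
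$$
Write $\Gamma(x,y)=\alpha_u+\alpha_v$ for the combined gain in the real run.

**Lemma 2.**

(i) *$\Gamma(x,y)\ge A(x)+B(y)$.*

(ii) *If neither $u$ nor $v$ blocks, then $\Gamma(x,y)=1$.*

*Proof.* (i) Let $F^{-v}$, $F$ and $F^{-u}$ be the sets of free offline vertices in the run without $v$, the real run, and the run without $u$. We claim that at every moment
$$
F^{-v}\subseteq F\subseteq F^{-u}.
$$
This holds initially. Suppose an arriving vertex chooses from each of two nested sets. Its choice from the larger set either lies outside the smaller set or is also its choice there, so the inclusion is preserved. The one remaining case is the second inclusion when $u$ arrives. There $F$ can only shrink, while $F^{-u}$ is unchanged.

By the first inclusion, $u$ receives every offer that it receives without $v$, so $\alpha_u\ge A(x)$. By the second, $v$ is taken no later than it is without $u$, so $\alpha_v\ge B(y)$.

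(ii) Until $u$ arrives, the real run agrees with the run without $u$. If $v$ were taken in this period, by a vertex with label $x'>x$, then $B(y)=x'/(x'+y)$ and $v$ would block. So $v$ is free when $u$ arrives.

Since nobody has chosen $v$, the real run up to this point also agrees with the run without $v$. Every other offer to $u$ is therefore at most $A(x)<y/(x+y)$. Hence $u$ takes $v$. ∎

The next lemma uses nothing further about the graph or the algorithm.

**Lemma 3.** *Let $A,B$ on $(0,1)$ and $\Gamma$ on $(0,1)^2$ be bounded, nonnegative, measurable functions satisfying (i) and (ii). Then $\int_0^1\!\int_0^1\Gamma\,dx\,dy\ge 2/3$.*

*Proof.* We cover the loss $1-\Gamma$ by two charges, one involving only $A$ and the other only $B$. Put
$$
(s,t)=\begin{cases}(1-x,\;1-y)&\text{if }x+y>1,\\ (0,0)&\text{otherwise,}\end{cases}
$$
so that $s+t\le1$. Abbreviate $A=A(x)$, $B=B(y)$ and $z^+=\max(z,0)$, and define
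$$
\begin{aligned}
P&=(1-A-t)\,\mathbf 1[u\text{ blocks}]+(s-A)^+,\\
Q&=(1-B-s)\,\mathbf 1[v\text{ blocks}]+(t-B)^+.
\end{aligned}
$$
Informally, $u$ promises to gain $s$ and $v$ promises to gain $t$. A vertex that blocks pays the loss as if the other had kept its promise. Each vertex also pays its own shortfall.

**Step 1: $1-\Gamma\le P+Q$ at every point.**

- If neither vertex blocks, then $P+Q\ge0=1-\Gamma$ by (ii).
- If only $u$ blocks, then $P+Q\ge(1-A-t)+(t-B)=1-A-B$. The case where only $v$ blocks is symmetric.
- If both block, then $P+Q\ge 2-s-t-A-B\ge1-A-B$.

In the last two cases, $1-A-B\ge1-\Gamma$ by (i).

**Step 2: $\int_0^1P\,dy\le x(1-x)$ for every $x$.**

With $x$ fixed, $A$ is a constant. The function $y\mapsto y/(x+y)$ is strictly increasing, vanishes at $y=0$, and equals $1-x$ at $y=1-x$. Let $a$ be the largest number in $[0,1]$ such that
$$
\frac{a}{x+a}\le A. \tag{2}
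$$
Then $u$ blocks exactly when $y\le a$.

*Suppose $A\le1-x$.* Then $a\le1-x$, so $t=0$ whenever $u$ blocks. Inequality (2) says $a(1-A)\le xA$. Hence
$$
\int_0^1P\,dy=a(1-A)+x(1-x-A)\le x(1-x).
$$

*Suppose $A>1-x$.* Then $a\ge1-x$ and $(s-A)^+=0$. Inequality (2) says $1-A\le x/(x+a)$. Hence
$$
\begin{aligned}
\int_0^1P\,dy-x(1-x)
&\le\frac{ax}{x+a}-x(1-x)-\int_{1-x}^a(1-y)\,dy\\[2pt]
&=(x+a-1)\left(\frac{x^2}{x+a}-\frac{1+x-a}{2}\right)\\[2pt]
&=-(x+a-1)\,\frac{x(1-x)+a(1-a)}{2(x+a)}\;\le\;0 .
\end{aligned}
$$
This proves Step 2.

By symmetry, $\int_0^1Q\,dx\le y(1-y)$ for every $y$. Integrating Step 1 now gives
$$
1-\int_0^1\!\!\int_0^1\Gamma\,dx\,dy\;\le\;2\int_0^1x(1-x)\,dx=\frac13. \qquad ∎
$$

**Proof of Theorem 1.** The functions $A,B,\Gamma$ arising from the algorithm are bounded and nonnegative. They are measurable because each run is determined by finitely many comparisons of rational functions of the labels. Lemmas 2 and 3 give (1) conditionally on all labels other than $x_u$ and $y_v$. Averaging over those labels proves (1), and hence the theorem. ∎

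## 4. A by-product: edge-weighted oblivious matching

This section is not needed for Theorem 1. Lemma 3 assumes no monotonicity of $A$ or $B$, so it also applies to a related problem.

In *oblivious bipartite matching*, every pair in $U\times V$ has a known weight $w_{uv}\ge0$, but the edge set is hidden. The algorithm probes pairs of free vertices and must accept a probed pair if it is an edge. The ratios 0.659 [3] and 0.698 [10] have computer-assisted proofs. An analytic proof of a smaller ratio above $1-1/e$ is also given in [3].

**Corollary 4.** *Draw independent uniform labels as above. Scan the pairs in decreasing order of the priority $w_{uv}x_uy_v/(x_u+y_v)$, breaking ties by a fixed order, and probe each pair whose endpoints are both free. The resulting matching has expected weight at least $\frac23\mathrm{OPT}$.*

*Proof.* Define the gains as before, with $w_{uv}$ in place of $w_v$. A matched vertex gains the priority of its pair divided by its own label. Being matched earlier therefore never lowers its gain.

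Fix an edge $uv$ of positive weight, scale so that $w_{uv}=1$, and define $A,B,\Gamma$ as in Section 3. By Lemma 3, it suffices to verify (i) and (ii).

(i) Perform the real scan and the scan without $v$ in parallel. We claim that, at every moment, the latter has a subset of the free $V$-vertices and a superset of the free $U$-vertices. This holds initially, and it is preserved when both scans treat a pair alike. If only the real scan accepts an edge, its $V$-endpoint was already unavailable in the other scan. If only the other scan accepts it, its $U$-endpoint was already matched in the real scan. Both inclusions survive in either case.

Thus $u$ is matched no later in the real scan, so $\alpha_u\ge A(x)$. Symmetrically, $\alpha_v\ge B(y)$.

(ii) If $uv$ is not accepted, one of its endpoints is matched before the scan reaches $uv$. By symmetry, suppose $u$ is the first of the two to be matched. Up to and including that step, the real scan has not used $v$, so it agrees with the scan without $v$. In that scan, $u$ is therefore matched by a pair preceding $uv$. Hence $A(x)\ge y/(x+y)$, and $u$ blocks. ∎
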